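# A short proof of decoupling with exponential constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carando, Marceca and Sevilla-Peris proved that, in a Banach space of finite cotype, a homogeneous tetrahedral chaos of degree $m$ is comparable to $m^{m/2}$ times its decoupled version, up to a factor $C^m$. We obtain this by applying one elementary inequality about the row sums of a random matrix to two different matrices. The only results quoted are the contraction principle and the Kahane–Khinchin inequality for Rademacher sums. The proof gives an explicit constant and extends to variables that are neither identically distributed nor symmetric.

## 1. Introduction

Let $X$ be a Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$. We write $\|Z\|_p=(\mathbb E\|Z\|^p)^{1/p}$. The symbols $\varepsilon_i$ denote independent uniform signs, independent of everything else. The space $X$ has *cotype* $q\in[2,\infty)$ if
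$$
\sum_i\|x_i\|^q\le C_q^q\,\Big\|\sum_i\varepsilon_ix_i\Big\|_q^q
$$
for all finite families in $X$. Let $\cot(X)$ be the infimum of these $q$. Then $X$ has cotype $q$ for every $q>\cot(X)$.

Throughout, $P:\mathbb K^n\to X$ is an $m$-homogeneous tetrahedral polynomial and $M$ is its symmetric $m$-linear map:
$$
P(z)=\sum_{|A|=m}x_A\prod_{i\in A}z_i,\qquad
M(z^{(1)},\dots,z^{(m)})=\frac1{m!}\sum_{i_1,\dots,i_m\text{ distinct}}x_{\{i_1,\dots,i_m\}}\,z^{(1)}_{i_1}\cdots z^{(m)}_{i_m}.
$$

**Theorem.** *Let $X$ have finite cotype, let $s>\cot(X)$ and let $1\le p<s$. Let $\xi=(\xi_1,\dots,\xi_n)$ have independent symmetric $\mathbb K$-valued coordinates with $\|\xi_i\|_1\ge a>0$ and $\|\xi_i\|_s\le b<\infty$. Let $\xi^{(1)},\dots,\xi^{(m)}$ be independent copies of $\xi$. Then*
$$
C^{-m}\|P(\xi)\|_p\le m^{m/2}\,\|M(\xi^{(1)},\dots,\xi^{(m)})\|_p\le C^m\|P(\xi)\|_p,
$$
*where $C$ depends only on $X$, $p$, $s$ and $b/a$.*

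When the $\xi_i$ are identically distributed, this is the main theorem of Carando, Marceca and Sevilla-Peris [1, Theorem 2.1].

### Previous work

Kwapień [5] proved the inequality for Gaussian variables in every Banach space. For general symmetric variables, his upper and lower bounds differ by a factor of order $m^m$. The paper [1] closes this gap under finite cotype and shows that finite cotype is necessary.

The proof in [1] is the only one I know. It transfers Kwapień's Gaussian theorem to $\xi$, comparing both $P$ and $M$ with their Gaussian versions by way of Steinhaus and Rademacher variables. The comparison uses:

1. a counting identity for partitions of $\{1,\dots,n\}$ into $m$ equal blocks [1, Lemma 2.5], followed by a Stirling estimate;
2. a second decoupling inequality, built on that identity [1, Proposition 2.6];
3. the equivalence of Walsh and Steinhaus polynomials up to $(1+\sqrt2)^m$, quoted from [2];
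4. a separate argument for the reverse comparison [1, Theorem 2.2(a)];
5. the Maurey–Pisier inequality for linear sums, quoted from [8].

### What is new

The averaging argument behind Kwapień's theorem does not need the arguments of $M$ to be independent. It needs only two symmetries of the matrix that has these arguments as its columns (Lemma 1). A matrix with *one randomly placed entry in each row* also has these symmetries, and its row sums are exactly $\xi$. So the same inequality both decouples a chaos and compares two chaoses.

We then compare $\xi$ directly with $m^{-1/2}(\xi^{(1)}+\dots+\xi^{(m)})$. Items 1–4 are no longer needed, and no Gaussian or Steinhaus variables appear. We include a short proof of item 5, so no result about cotype or about random polynomials is assumed.

The individual devices are known. Combining polarization with averaging is due to Kwapień [5], and it is used for interchangeable sequences in [4]. The idea of reducing the comparison to forms that are linear in disjoint blocks of variables is from [1]. Assigning variables to blocks independently is standard; see [9] for two blocks and [3] for $m$ blocks. Lemma 3 is due to Maurey and Pisier [7, 8], and its proof is a dyadic version of the one in [6, Proposition 9.14].

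### The two quoted facts

Both hold in every Banach space [6, Theorems 4.4 and 4.7].

* **Contraction.** If $|\alpha_i|\le|\beta_i|$ and $1\le r<\infty$, then $\|\sum\varepsilon_i\alpha_ix_i\|_r\le2\|\sum\varepsilon_i\beta_ix_i\|_r$. For real $\alpha_i,\beta_i$ the factor $2$ can be omitted.
* **Kahane–Khinchin.** For $1\le s<\infty$ there is $\kappa=\kappa(s)$ such that $\|\sum\varepsilon_ix_i\|_s\le\kappa\|\sum\varepsilon_ix_i\|_1$.

## 2. The proof

For an $n\times m$ matrix $y$, let $M(y)$ be the value of $M$ at the columns of $y$, and let $y\mathbf 1$ be the vector of row sums. Call a random $n\times m$ matrix *invariant* if its law is unchanged when any one column is multiplied by $-1$, and also when the entries of any one row are permuted.

The first two lemmas hold for every Banach space and every $1\le p<\infty$.

**Lemma 1.** *If $Y$ is invariant, then*
$$
m!\,\|M(Y)\|_p\le\|P(Y\mathbf 1)\|_p\le m^m\|M(Y)\|_p .
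$$

*Proof.* Fix a matrix $y$. Let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_m)$, and let $y^\sigma$ be obtained by shuffling each row of $y$ independently and uniformly. Then
$$
m!\,M(y)=\mathbb E_\varepsilon\big[\varepsilon_1\cdots\varepsilon_m\,P(y\varepsilon)\big],
\qquad
P(y\mathbf 1)=m^m\,\mathbb E_\sigma M(y^\sigma).
$$
The first identity is polarization: on expanding $P(y\varepsilon)=M(y\varepsilon,\dots,y\varepsilon)$, only the $m!$ terms that use every column once survive. For the second, each monomial of $M$ takes its factors from distinct rows, so averaging replaces every entry by the mean of its row.

Now put $y=Y$ and apply the triangle inequality in $L_p$. For each fixed $\varepsilon$ and $\sigma$, the vector $Y\varepsilon$ has the law of $Y\mathbf 1$, and $Y^\sigma$ has the law of $Y$. ∎

**Lemma 2.** *Let $\xi$ and $\eta$ each have independent symmetric coordinates, and suppose that*
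$$
\Big\|\sum_i\xi_ix_i\Big\|_p\le D\,\Big\|\sum_i\eta_ix_i\Big\|_p\qquad\text{for all }x_1,\dots,x_n\in X. \tag{1}
$$
*Then $\|P(\xi)\|_p\le(eD)^m\|P(\eta)\|_p$.*

*Proof.* Let $c_1,\dots,c_n$ be uniform on $\{1,\dots,m\}$, and take $\xi,\eta,c_1,\dots,c_n$ independent. Let $Y_\xi$ be the matrix with $\xi_i$ in position $(i,c_i)$ and zeros elsewhere. Define $Y_\eta$ in the same way. Their row sums are $\xi$ and $\eta$. Both matrices are invariant: under row permutations because the $c_i$ are independent and uniform, and under sign changes because the coordinates are independent and symmetric.

Given $c$, the $2m$ columns of these matrices are independent, since they involve disjoint sets of variables. If $c$ and all arguments of $M$ but the $l$-th are fixed, then $M$ evaluated at the $l$-th column of $Y_\xi$ has the form $\sum_{i:\,c_i=l}\xi_iv_i$ with fixed $v_i\in X$. By (1) and Fubini's theorem, we may therefore replace the columns of $Y_\xi$ by those of $Y_\eta$ one at a time, at a cost of $D$ each. With Lemma 1 this gives
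$$
\|P(\xi)\|_p\le m^m\|M(Y_\xi)\|_p\le m^mD^m\|M(Y_\eta)\|_p\le\frac{m^m}{m!}D^m\|P(\eta)\|_p .
$$
Finally, $m^m/m!\le e^m$. ∎

Cotype is used only to verify the linear inequality (1). Let $X,p,s$ be as in the Theorem. Decreasing $s$ if necessary, assume $s<\infty$. Fix $q$ with $\max(p,\cot(X))<q<s$, and put
$$
K=\frac{4\kappa\,C_q}{2^{1/q-1/s}-1}.
$$

**Lemma 3** (Maurey–Pisier). *Let $\xi$ and $\eta$ each have independent, symmetric, integrable coordinates, with $\|\xi_i\|_s\le b$ and $\|\eta_i\|_1\ge a>0$. Then (1) holds with $D=Kb/a$.*

*Proof.* Let $R=\sum\varepsilon_ix_i$. By Jensen's inequality, contraction and symmetry,
$$
a\|R\|_p\le\Big\|\sum\varepsilon_i|\eta_i|x_i\Big\|_p\le2\Big\|\sum\eta_ix_i\Big\|_p. \tag{2}
$$

Let $U_1,\dots,U_n$ be independent and uniform on $(0,1]$, and put $R_I=\sum_{i:\,U_i\in I}\varepsilon_ix_i$. Cut $(0,1]$ into $k$ equal intervals $I$. The $k$ sums $R_I$ have the same law, and $\sum_I\pm R_I$ has the law of $R$ for every choice of signs. Applying the cotype inequality to the vectors $R_I$ and taking expectations gives
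$$
k\,\|R_I\|_q^q\le C_q^q\,\|R\|_q^q. \tag{3}
$$

The variable $|\xi_i|$ has the law of $f_i(U_i)$ for a non-increasing function $f_i\ge0$. Since $uf_i(u)^s\le\int_0^uf_i^s\le b^s$, we have $f_i\le2^{j/s}b$ on $I_j=(2^{-j},2^{1-j}]$ for each $j\ge1$. By symmetry, contraction, and (3) with $k=2^j$,
$$
\Big\|\sum\xi_ix_i\Big\|_q
\le2\Big\|\sum\varepsilon_if_i(U_i)x_i\Big\|_q
\le2b\sum_{j\ge1}2^{j/s}\|R_{I_j}\|_q
\le\frac{2b\,C_q}{2^{1/q-1/s}-1}\,\|R\|_q .
$$
To conclude, use $p\le q$, the bound $\|R\|_q\le\kappa\|R\|_p$, and (2). ∎

**Proof of the Theorem.** The matrix $Y$ with columns $\xi^{(1)},\dots,\xi^{(m)}$ is invariant. Put $S=m^{-1/2}\,Y\mathbf 1$. Lemma 1 and homogeneity give
$$
\|P(S)\|_p\le m^{m/2}\|M(Y)\|_p\le e^m\|P(S)\|_p. \tag{4}
$$

The coordinates of $S$ are independent and symmetric. Each $S_i$ has the law of $m^{-1/2}\sum_l\varepsilon_l\xi_i^{(l)}$, whose $L_2$-norm with respect to the signs is $V_i=(\frac1m\sum_l|\xi_i^{(l)}|^2)^{1/2}$. Since $s>2$, the Kahane–Khinchin inequality gives
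$$
\|S_i\|_s\le\kappa\|V_i\|_s\le\kappa b,
\qquad
\|S_i\|_1\ge\kappa^{-1}\|V_i\|_1\ge a/\kappa. \tag{5}
$$
Here we used the triangle inequality in $L_{s/2}$ and the bound $V_i\ge\frac1m\sum_l|\xi_i^{(l)}|$.

By Lemma 3, both pairs $(\xi,S)$ and $(S,\xi)$ satisfy (1) with $D=\kappa Kb/a$. By Lemma 2, the norms $\|P(\xi)\|_p$ and $\|P(S)\|_p$ are within a factor $(eD)^m$ of each other. Together with (4), this proves the Theorem with
$$
C=e^2\kappa K\,b/a. \qquad ∎
$$

## 3. Two complements

The proof of the Theorem is complete. This section records two further consequences of the method.

### Symmetry is not needed

**Proposition 4.** *The Theorem holds with "symmetric" replaced by "mean zero", with constant $32C$.*

*Proof.* The right-hand inequality of Lemma 1 uses only row permutations, so it still holds for the matrices above. For the left-hand inequality, use the inclusion–exclusion form of polarization, as in [4]:
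$$
m!\,M(y)=\sum_{I\subseteq\{1,\dots,m\}}(-1)^{m-|I|}P(y\mathbf 1_I).
$$
In each matrix $Y$ we used, the entries are independent and have mean zero (conditionally on $c$, in Lemma 2). Since $P$ is tetrahedral, integrating out the columns outside $I$ turns $P(Y\mathbf 1)$ into $P(Y\mathbf 1_I)$. Jensen's inequality now gives $m!\,\|M(Y)\|_p\le2^m\|P(Y\mathbf 1)\|_p$. Hence Lemma 2 and (4) hold with $2e$ in place of $e$.

Elsewhere, symmetry served only to insert random signs into linear sums. For independent mean-zero vectors $Z_i$ and $r\ge1$, the symmetrization inequality [6, Lemma 6.3] states that
$$
\tfrac12\Big\|\sum Z_i\Big\|_r\le\Big\|\sum\varepsilon_iZ_i\Big\|_r\le2\Big\|\sum Z_i\Big\|_r .
$$
So Lemma 3 holds with $4K$ in place of $K$, and (5) holds with $2\kappa$ in place of $\kappa$. The final constant is $(2e)^2(2\kappa)(4K)\,b/a=32C$. ∎

### Comparison of non-homogeneous polynomials

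The comparison theorem [1, Theorem 2.2] is stated for tetrahedral polynomials that need not be homogeneous. It also follows from Lemma 2.

**Proposition 5.** *Under the hypotheses of Lemma 2, with $D\ge1$, every tetrahedral polynomial $Q$ of degree at most $m$ satisfies $\|Q(\xi)\|_p\le(4e^2D)^m\|Q(\eta)\|_p$.*

*Proof.* Let $0\le t\le1$, and let $\delta_i$ be independent signs with mean $t$. Then $Q(tz)=\mathbb E\,Q(\delta_1z_1,\dots,\delta_nz_n)$, so $\|Q(t\eta)\|_p\le\|Q(\eta)\|_p$ by symmetry.

Let $Q_k$ be the $k$-homogeneous part of $Q$. Lagrange interpolation gives
$$
\sum_{k=0}^mt^kQ_k(z)=\sum_{j=0}^mQ\Big(\frac jm z\Big)\prod_{\substack{0\le i\le m\\ i\ne j}}\frac{mt-i}{j-i}.
$$
The absolute values of the coefficients of the $j$-th product sum to at most $(2m)^m/(j!\,(m-j)!)$. Comparing coefficients of $t$, we get
$$
\sum_k\|Q_k(\eta)\|_p\le\frac{(4m)^m}{m!}\|Q(\eta)\|_p\le(4e)^m\|Q(\eta)\|_p .
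$$
Now apply Lemma 2 to each $Q_k$ and add. ∎

Let $w$ have independent coordinates uniform on the unit circle. Part (b) of [1, Theorem 2.2] is Proposition 5 for the pair $(\xi,w)$, with (1) supplied by Lemma 3. Part (a) is Proposition 5 for the pair $(w,\xi)$. Indeed, contraction and (2) give
$$
\Big\|\sum w_ix_i\Big\|_p\le2\Big\|\sum\varepsilon_ix_i\Big\|_p\le\frac4a\Big\|\sum\xi_ix_i\Big\|_p
$$
in every Banach space and for every $1\le p<\infty$, whenever $\|\xi_i\|_1\ge a$. (If some $\xi_i$ with $x_i\neq0$ is not integrable, the right side is infinite.)

## References

1. D. Carando, F. Marceca, P. Sevilla-Peris, *Decoupling inequalities with exponential constants*, arXiv:2012.15293. Statement numbers refer to the arXiv text.
2. D. Carando, F. Marceca, P. Sevilla-Peris, *Hausdorff–Young-type inequalities for vector-valued Dirichlet series*, Trans. Amer. Math. Soc. 373 (2020).
3. A. Defant, D. Galicer, M. Mansilla, M. Mastyło, S. Muro, *Support-sensitive Bohnenblust–Hille inequalities and local invariants on Hamming schemes*, arXiv:2607.05594.
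4. V. H. de la Peña, S. J. Montgomery-Smith, J. Szulga, *Contraction and decoupling inequalities for multilinear forms and U-statistics*, Ann. Probab. 22 (1994); arXiv:math/9406214.
5. S. Kwapień, *Decoupling inequalities for polynomial chaos*, Ann. Probab. 15 (1987), 1062–1071.
6. M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
7. B. Maurey, G. Pisier, *Séries de variables aléatoires vectorielles indépendantes et propriétés géométriques des espaces de Banach*, Studia Math. 58 (1976), 45–90.
8. G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, in Lecture Notes in Math. 1206, Springer, 1986, Proposition 3.2.
9. R. Vershynin, *A simple decoupling inequality in probability theory*, expository note.
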